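\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The weighted Yamabe problem for real dimensional parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

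\begin{abstract}
We determine the dimensional parameters $m$ for which Case's weighted Yamabe problem is always solvable. For every real $m\geq1$, minimizers exist on every compact smooth metric measure space. For every $m\in(0,1)$, they fail to exist on the round sphere, and on a whole $C^2$-neighborhood of it. The main tool is a monotonicity property of the normalized weighted Yamabe constant as a function of $m$. We also prove Case's weighted Obata conjecture on Einstein manifolds of positive scalar curvature for every $m>1$, and disprove it for every $m\in(0,1)$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The weighted Yamabe constants of Case~\cite{CaseGNS,Case} are curved versions of the sharp constants in the Gagliardo--Nirenberg inequalities of Del Pino and Dolbeault~\cite{DD}. They depend on a parameter $m\in[0,\infty]$, and they join the Yamabe constant, at $m=0$, to Perelman's $\nu$-entropy, at $m=\infty$. At both endpoints the infimum defining the constant is attained on every compact manifold. In this article we find all values of $m$ for which this is so.

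We begin with the definitions. All manifolds are connected, without boundary, and of dimension $n\geq3$. Let $(M^n,g,v^m\dvol)$ be a compact smooth metric measure space, so that $v$ is a positive smooth function, and suppose that $0<m<\infty$. Write $v^m=e^{-\phi}$ and $R_\phi^m=R+2\Delta\phi-\frac{m+1}{m}|\nabla\phi|^2$. The \emph{weighted Yamabe quotient} is
\[
\mQ(w)=\frac{\left(\int|\nabla w|^2+\frac{m+n-2}{4(m+n-1)}R_\phi^mw^2\right)\left(\int w^{\frac{2(m+n-1)}{m+n-2}}v^{-1}\right)^{\frac{2m}{n}}}{\left(\int w^{\frac{2(m+n)}{m+n-2}}\right)^{\frac{2m+n-2}{n}}},
\]
where the measure is $v^m\dvol$. Its infimum over positive $w\in C^\infty(M)$ is the \emph{weighted Yamabe constant} $\Lambda[g,v^m\dvol]$. The \emph{weighted Yamabe problem} asks for a \emph{minimizer}, that is, a positive smooth function attaining the infimum. The corresponding constant of Euclidean space is~\cite{DD}
\begin{equation}
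\label{eqn:euclidean}
\Lambda_{m,n}=\frac{n\pi(m+n-2)^2}{2m+n-2}\left(\frac{2(m+n-1)}{2m+n-2}\right)^{\frac{2m}{n}}\left(\frac{\Gamma(\frac{2m+n}{2})}{\Gamma(m+n)}\right)^{\frac2n}.
\end{equation}
Our starting point is the following result~\cite[Theorems~1.2 and~1.3]{Case}.

\begin{thm}[Case]
\label{thm:case}
Let $(M^n,g,v^m\dvol)$ be a compact smooth metric measure space.
\begin{enumerate}
\item $\Lambda[g,v^m\dvol]\leq\Lambda_{m,n}$, and a minimizer exists if the inequality is strict.
\item If $m$ is a positive integer, then a minimizer exists, and equality in \textup{(1)} forces $m=1$ and $(M,v^{-2}g)$ to be a round sphere.
\end{enumerate}
\end{thm}

Case also proved that the round sphere has no minimizer when $m=1/2$, and he predicted that the problem is always solvable for $m\geq1$ but not for $m\in(0,1)$. There has been partial progress for nonintegral $m$. Mu\~noz Posso~\cite{MP} proved existence when $n\geq6$, the metric is not locally conformally flat, and the fractional part of $m$ is small enough in terms of the space; see also~\cite{deSouza}. A local rigidity theorem of Cheng~\cite{Cheng} gives strict inequality in (1) when $m$ is large in terms of $n$. At $m=1$, Wang and Zhang~\cite{WZ1,WZ2} proved that the round sphere does give equality in (1).

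Our first result removes the integrality assumption from Theorem~\ref{thm:case}.

\begin{thm}
\label{thm:existence}
Let $(M^n,g,v^m\dvol)$ be a compact smooth metric measure space with $m\in[1,\infty)$. Then a minimizer exists. Moreover, $\Lambda[g,v^m\dvol]=\Lambda_{m,n}$ if and only if $m=1$ and $(M,v^{-2}g)$ is a round sphere.
\end{thm}

The range of $m$ is optimal. By analogy with the Yamabe problem, one might hope that the round sphere is the only exception when $m\in(0,1)$. In fact nonexistence persists under perturbation. Let $g_0$ denote the metric of the unit sphere.

\begin{thm}
\label{thm:nonexistence}
For each $n\geq3$ and $m\in(0,1)$ there is a $\delta>0$ with the following property. If $(S^n,g,v^m\dvol)$ satisfies $\|v^{-2}g-g_0\|_{C^2}\leq\delta$, then $\Lambda[g,v^m\dvol]=\Lambda_{m,n}$ and no minimizer exists.
\end{thm}

Together with the known endpoint cases (see~\cite{Case}), these theorems confirm Case's prediction: \emph{in each dimension $n\geq3$, the weighted Yamabe problem is solvable on all compact smooth metric measure spaces with parameter $m$ if and only if $m\notin(0,1)$.} Theorem~\ref{thm:nonexistence} also shows that for $m\in(0,1)$ a nonvanishing Weyl tensor does not guarantee a minimizer. Thus the restriction on $m$ in~\cite{MP} cannot be dropped.

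Both theorems rest on the following comparison.

\begin{thm}
\label{thm:monotone}
Let $(M^n,g)$ be compact, let $v\in C^\infty(M)$ be positive, and let $0<m<m'<\infty$ with $m'\geq1$. If $\Lambda[g,v^{m'}\dvol]>0$, then every positive $w\in C^\infty(M)$ satisfies
\[
\frac{\mQ[g,v^m\dvol](w)}{\Lambda_{m,n}}>\frac{\Lambda[g,v^{m'}\dvol]}{\Lambda_{m',n}}.
\]
\end{thm}

The non-strict inequality for $m'=m+1$, assuming that a minimizer exists at the parameter $m$, is~\cite[Theorem~7.1]{Case}. To treat fractional steps we write $w$ as a power of a function $u$ and integrate over the translates $u+t$ against $t^{m'-m-1}dt$. This is a form of Bakry's device of adding dimensions (see~\cite[Section~6.10]{BGL} and~\cite[Section~8]{Case}). The new point is a sharp one-dimensional inequality which allows the device to compare two weighted Yamabe quotients on the same manifold. Its remainder term is what proves Theorem~\ref{thm:nonexistence}.

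We also study uniqueness. Case's weighted Obata conjecture~\cite[Conjecture~1.5]{Case} asserts that if $M$ is compact, $m\notin\{0,1\}$, and $\Ric_\phi^m-\frac{1}{2(m+n-1)}R_\phi^mg$ is a constant multiple of $g$, then every positive critical point of $\mQ$ is constant. Here $\Ric_\phi^m$ is the Bakry--\'Emery Ricci tensor, so the hypothesis holds if $g$ is Einstein and $v=1$. Wang and Zhang~\cite{WZ2} classified the critical points on Einstein manifolds of positive scalar curvature for $m=1$. Catino, Monticelli and Roncoroni~\cite{CMR} treated the Gagliardo--Nirenberg quotient on noncompact manifolds with $\Ric\geq0$. We find that $m=1$ is again the threshold.

\begin{thm}
\label{thm:obata}
Consider smooth metric measure spaces $(M^n,g,1^m\dvol)$ with $g$ a compact Einstein metric of positive scalar curvature.
\begin{enumerate}
\item If $m\in(1,\infty)$, then every positive critical point of $\mQ$ is constant, and
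\[ \Lambda[g,1^m\dvol]=\frac{m+n-2}{4(m+n-1)}R\,\Vol(M)^{2/n}. \]
\item If $m\in(0,1)$ and $5\leq n\leq9$, then there is such a metric on $S^n$ for which minimizers exist and none is constant. In particular, the weighted Obata conjecture is false for every $m\in(0,1)$.
\end{enumerate}
\end{thm}

These results determine the weighted Yamabe constant of the round sphere for all $m$. We leave two questions open. For $m\in(0,1)$ we do not classify the spaces without a minimizer. For $m>1$ we do not decide the weighted Obata conjecture outside the class in Theorem~\ref{thm:obata}.

The article is arranged as follows.

In Section~\ref{sec:quotient} we rewrite the quotient in a form suited to varying $m$.

In Section~\ref{sec:compare} we prove the one-dimensional inequality and Theorem~\ref{thm:monotone}.

In Section~\ref{sec:existence} we treat the round sphere and prove Theorem~\ref{thm:existence}.

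In Section~\ref{sec:nonexistence} we prove Theorem~\ref{thm:nonexistence}.

In Section~\ref{sec:uniqueness} we prove Theorem~\ref{thm:obata}.

\section{The weighted Yamabe quotient}
\label{sec:quotient}

By conformal covariance~\cite[Proposition~3.3]{Case},
\[ \mQ[g,v^m\dvol_g](w)=\mQ[v^{-2}g,1^m\dvol_{v^{-2}g}]\bigl(v^{\frac{m+n-2}{2}}w\bigr). \]
The metric $v^{-2}g$ does not depend on $m$, so from now on we take $v=1$. Throughout,
\[ N=m+n,\qquad \beta=m-1+\frac n2, \]
and $u$ denotes a positive smooth function on a compact manifold $(M^n,g)$.

\begin{defn}
The \emph{normalized quotient} and the \emph{normalized constant} are
\[ q_m(u)=\Lambda_{m,n}^{-1}\,\mQ[g,1^m\dvol]\bigl(u^{-\frac{N-2}{2}}\bigr),\qquad \kappa_m=\inf_uq_m(u). \]
\end{defn}

With $d\mu=(4\pi)^{-n/2}\dvol$, set
\[
I_s(u)=\Gamma(s)\int_Mu^{-s}\,d\mu,\qquad
E_s(u)=\int_M\left(\Gamma(s)u^{-s}|\nabla u|^2+\Gamma(s-2)Ru^{2-s}\right)d\mu
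\]
for $s>0$ and $s>2$, respectively. Substituting $w=u^{-(N-2)/2}$ in $\mQ$ and using~\eqref{eqn:euclidean} gives
\begin{equation}
\label{eqn:q}
q_m(u)=\frac2n\,\Gamma(\beta)^{-\frac2n}\,E_N(u)\,I_{N-1}(u)^{\frac{2m}{n}}\left(\frac{I_N(u)}{\beta}\right)^{-\frac{2\beta}{n}}.
\end{equation}
The Gamma factors are chosen so that, by Euler's beta integral, for every $k>0$,
\begin{equation}
\label{eqn:shift}
I_s(u)=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}I_{s+k}(u+t)\,dt,\qquad
E_s(u)=\frac1{\Gamma(k)}\int_0^\infty t^{k-1}E_{s+k}(u+t)\,dt.
\end{equation}

\begin{defn}
The \emph{$m$-profile} of $u$ is the function $\psi\colon[0,\infty)\to(0,\infty)$ defined by
\[ I_{N-1}(u+t)=\Gamma(\beta)\psi(t)^{-\beta}. \]
We say that $u$ is \emph{$m$-normalized} if $\psi'(0)=1$.
\end{defn}

The $m$-profile of $\lambda u$ is $\lambda^{(N-1)/\beta}\psi(t/\lambda)$, so every $u$ has an $m$-normalized multiple. Differentiating the definition and using~\eqref{eqn:q} gives
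\begin{equation}
\label{eqn:profile}
\begin{split}
I_N(u+t)&=\Gamma(\beta+1)\psi^{-\beta-1}\psi',\\
E_N(u+t)&=\frac n2\Gamma(\beta)\psi^{-\beta}(\psi')^{\frac{2\beta}{n}}q_m(u+t).
\end{split}
\end{equation}
In particular $\psi'>0$. The Euclidean extremals $u=a+|x|^2/4$ have the affine profile $\psi=a+t$. On a compact manifold, however, $t^{-(N-1)/\beta}\psi(t)$ has a positive limit as $t\to\infty$, so $\psi$ grows faster than linearly.

\section{Comparing different dimensional parameters}
\label{sec:compare}

The key observation is that $q_m(u)$ is the integral of $q_{m'}(u+t)$ against a measure of total mass greater than one. For $k\in(0,1)$, $t>0$ and $s\geq0$, set
\[ G(t,s)=t^{k-1}s+\frac{1-k}{k}t^k-\frac1ks^k. \]
The function $G(1,\cdot)$ is strictly convex, vanishes to exactly second order at $1$, and grows linearly. By homogeneity, there is a $c_k>0$ such that
\begin{equation}
\label{eqn:G}
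G(t,s)\geq c_k\,t^{k-1}\frac{(s-t)^2}{s+t}.
\end{equation}

\begin{prop}
\label{prop:average}
Let $m>0$ and $k\in(0,1)$ be such that $m'=m+k\geq1$, and set $\gamma=\beta+k$. Let $u$ be $m$-normalized, let $\psi$ be its $m'$-profile, and put $s(t)=\psi(t)-\psi(0)$. Define
\[ d\nu=A\,t^{k-1}\psi^{-\gamma}(\psi')^{\frac{2\gamma}{n}}dt,\qquad A=\frac{\Gamma(\gamma)}{\Gamma(k)I_{N-1}(u)}. \]
Then
\begin{align}
\label{eqn:average} q_m(u)&=\int_0^\infty q_{m'}(u+t)\,d\nu,\\
\label{eqn:mass} \int_0^\infty d\nu&\geq1+\frac{2\gamma}{n}A\int_0^\infty G(t,s)\psi^{-\gamma-1}\psi'\,dt>1.
\end{align}
\end{prop}

\begin{proof}
Since $u$ is $m$-normalized, there is an $a>0$ such that
\begin{equation}
\label{eqn:normalized}
I_{N-1}(u)=\Gamma(\beta)a^{-\beta},\qquad \frac{I_N(u)}{I_{N-1}(u)}=\frac\beta a,\qquad q_m(u)=\frac{2E_N(u)}{nI_{N-1}(u)}.
\end{equation}
We apply~\eqref{eqn:shift}, and then~\eqref{eqn:profile} with $m'$ in place of $m$, to each of $E_N(u)$, $I_N(u)$ and $I_{N-1}(u)$. This gives~\eqref{eqn:average} and
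\begin{align}
\label{eqn:moment0} \frac\beta a&=\gamma A\int_0^\infty t^{k-1}\psi^{-\gamma-1}\psi'\,dt,\\
\label{eqn:moment1} 1&=A\int_0^\infty t^{k-1}\psi^{-\gamma}\,dt=\frac{\gamma A}{k}\int_0^\infty t^k\psi^{-\gamma-1}\psi'\,dt,
\end{align}
where the last step is an integration by parts.

The hypothesis $m'\geq1$ says that $2\gamma/n\geq1$. By convexity,
\[ \frac n2(\psi')^{\frac{2\gamma}{n}}+(m'-1)\geq\gamma\psi'. \]
Multiply by $At^{k-1}\psi^{-\gamma}$ and integrate. Writing $\psi=\psi(0)+s$ and using~\eqref{eqn:moment0} and~\eqref{eqn:moment1}, we obtain
\[ \frac n2\int d\nu+(m'-1)\geq\frac{\beta\psi(0)}{a}+\gamma A\int_0^\infty t^{k-1}s\,\psi^{-\gamma-1}\psi'\,dt. \]
Adding $1-k$ times~\eqref{eqn:moment1} gives
\[ \frac n2\int d\nu+m\geq\frac{\beta\psi(0)}{a}+\gamma A\int_0^\infty\left(\frac{s^k}{k}+G(t,s)\right)\psi^{-\gamma-1}\psi'\,dt. \]
The term involving $s^k$ is a beta integral:
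\[ \frac{\gamma A}{k}\int_0^\infty\frac{s^k\,ds}{(\psi(0)+s)^{\gamma+1}}=\frac{\Gamma(\beta)\psi(0)^{-\beta}}{I_{N-1}(u)}=\left(\frac{a}{\psi(0)}\right)^\beta. \]
Since $\beta z+z^{-\beta}\geq\beta+1=m+\frac n2$ for all $z>0$, the first inequality in~\eqref{eqn:mass} follows. The second holds by~\eqref{eqn:G}, because $s(t)/t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Suppose that $\kappa_{m'}>0$. If $m'-m<1$, then Proposition~\ref{prop:average} and the scale invariance of $q_m$ give $q_m(u)>\kappa_{m'}$ for all $u$. In particular $\kappa_m\geq\kappa_{m'}>0$. In general, choose $m'=m_0>m_1>\dots>m_j=m$ with consecutive differences less than one and with $m_{j-1}\geq1$, and iterate.
\end{proof}

\section{The existence of minimizers}
\label{sec:existence}

Theorem~\ref{thm:monotone} reduces matters to the parameter $m=1$. There we use the lift to dimension $n+2$ of Wang and Zhang~\cite[Lemma~2.1]{WZ2}. We need it for an arbitrary base metric, and we write it in a different conformal gauge.

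On the hyperbolic plane $\bH^2$, let $x=\cosh\varrho-1$, where $\varrho$ is the distance from a fixed point. Then $|\nabla x|^2=x^2+2x$, and the area measure pushes forward to $2\pi\,dx$. Put $2^*=2(n+2)/n$ and let $Y=\frac{n(n+2)}{4}\Vol(S^{n+2})^{2/(n+2)}$ be the Yamabe constant of $S^{n+2}$. For $f\in W^{1,2}(M\times\bH^2)$ set
\[ \mE_g(f)=\int_{M\times\bH^2}\left(|\nabla f|^2+\frac{n(R_g-2)}{4(n+1)}f^2\right),\qquad \mD_g(f)=\mE_g(f)-Y\|f\|_{2^*}^2, \]
with all terms computed in the product metric. Thus $\mE_g$ is the energy of the conformal Laplacian.

Since $\Vol(S^n)=(4\pi)^{n/2}\Gamma(n/2)/\Gamma(n)$, the $1$-profile of $u$ is given by
\begin{equation}
\label{eqn:one_profile}
\int_M(u+t)^{-n}\dvol=\Vol(S^n)\,\psi(t)^{-n/2}.
\end{equation}

\begin{lem}
\label{lem:lift}
Let $\psi$ be the $1$-profile of $u$, let $\alpha=\psi'(0)/2$, and let $f=(u+\alpha x)^{-n/2}$. Then
\[ \int f^{2^*}=\Vol(S^{n+2})\psi(0)^{-\frac{n+2}{2}},\qquad \mD_g(f)=\frac{n}{n+2}\bigl(q_1(u)-1\bigr)Y\|f\|_{2^*}^2. \]
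Moreover, the fraction of $\int f^{2^*}$ carried by $\{x\geq x_1\}$ is $I_{n+1}(u+\alpha x_1)/I_{n+1}(u)$.
\end{lem}

\begin{proof}
With $t=\alpha x$ we have $|\nabla f|^2=\frac{n^2}{4}(u+t)^{-n-2}(|\nabla u|^2+t^2+2\alpha t)$. Integrate first in $t$. The contribution of $t^2$ cancels that of the scalar curvature $-2$ of $\bH^2$. With $A_0=2\pi(4\pi)^{n/2}/(\alpha\Gamma(n+2))$, the result is
\[ \mE_g(f)=\frac{n^2}{4}A_0\bigl(E_{n+1}(u)+2\alpha I_n(u)\bigr),\qquad \int_{\{x\geq x_1\}}f^{2^*}=A_0I_{n+1}(u+\alpha x_1). \]
By~\eqref{eqn:profile}, $A_0I_{n+1}(u)=\Vol(S^{n+2})\psi(0)^{-(n+2)/2}$ and
\[ \mE_g(f)=\frac n4\bigl(nq_1(u)+2\bigr)\Vol(S^{n+2})\psi(0)^{-n/2}. \qedhere \]
\end{proof}

The metric $(1+x)^{-2}(g_0\oplus g_{\bH^2})$ is the round metric on $S^{n+2}\setminus S^1$. Hence $\mD_{g_0}\geq0$ by the sharp Sobolev inequality, and $q_1\geq1$ on the round sphere. This is the inequality of~\cite{WZ1,WZ2}. Theorem~\ref{thm:monotone} and Theorem~\ref{thm:case}(1) now give the following.

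\begin{cor}
\label{cor:sphere}
On $(S^n,g_0)$ we have $\kappa_m=1$ for all $m\in(0,1]$. If $m\in(0,1)$, then $q_m(u)>1$ for every $u$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For $m=1$, combine Theorem~\ref{thm:case}(2) with Corollary~\ref{cor:sphere}. Let $m>1$. By Theorem~\ref{thm:case}(1), it suffices to prove that $\kappa_m<1$, and we may assume that $\kappa_m>0$. By Theorem~\ref{thm:case}(2), there is a function $u$ with $q_1(u)=\kappa_1\leq1$. Theorem~\ref{thm:monotone} gives $\kappa_m<q_1(u)\leq1$.
\end{proof}

\section{Nonexistence near the round sphere}
\label{sec:nonexistence}

For a metric near $g_0$, the inequality $q_1\geq1$ may fail. We show that it can fail only slightly, and only where the $1$-profile is quantitatively far from the function $\psi(0)+t$. The remainder in~\eqref{eqn:mass} then outweighs the loss.

In this section $\psi$ always denotes a $1$-profile. By~\eqref{eqn:one_profile} and the reverse Minkowski inequality,
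\begin{equation}
\label{eqn:concave}
\sqrt\psi\ \text{ is concave.}
\end{equation}
The letters $c$ and $C$ denote positive constants depending only on $n$ and, in the proof of Theorem~\ref{thm:nonexistence}, on $m$. Set
\[ \omega(e)=\begin{cases}e^2,&n\geq5,\\ e^{n/2}\log(2+1/e),&n=3,4.\end{cases} \]

\begin{prop}
\label{prop:perturb}
There is a $\delta_0=\delta_0(n)>0$ with the following property. Let $g$ be a metric on $S^n$ with $\|g-g_0\|_{C^2}\leq\delta\leq\delta_0$, and suppose that $q_1(u)\leq1$ with respect to $g$. Put $\ell=\psi(0)/\psi'(0)$ and $e=\psi(0)/\psi'(0)^2$. Then:
\begin{enumerate}
\item $e\leq C$ and $1-q_1(u)\leq C\delta^2\omega(e)$;
\item on $[0,\ell]$ we have $\psi(0)\leq\psi\leq\frac94\psi(0)$ and $c\,\psi'(0)\leq\psi'\leq\frac32\psi'(0)$;
\item if $n\geq5$, then $\fint_0^\ell|\psi-L|\,dt\geq c\,e\,\psi(0)$ for every affine function $L$.
\end{enumerate}
\end{prop}

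\begin{proof}
The assertions are invariant under scaling $u$, so assume that $\psi(0)=1$. Let $\alpha$ and $f$ be as in Lemma~\ref{lem:lift}. Then $\mD_g(f)\leq0$. Write $\|\cdot\|=\mE_{g_0}^{1/2}$. Since $n(n-1)>2$, this norm is equivalent to the $W^{1,2}$-norm on $X=S^n\times\bH^2$. Integrals and norms on $X$ refer to $g_0\oplus g_{\bH^2}$ unless we say otherwise.

\emph{Step 1: Approximation by a bubble.} For $p\in S^n$ and $\varepsilon\in(0,1]$, let $r=d(p,\cdot)$ and
\[ B_{p,\varepsilon}=\varepsilon^{n/2}\left(1+x-\sqrt{1-\varepsilon^2}\cos r\right)^{-n/2}. \]
This is the lift of $\varepsilon^{-1}(1-\sqrt{1-\varepsilon^2}\cos r)$ on the round sphere. Since $\fint_{S^n}(a+b\cos r)^{-n}=(a^2-b^2)^{-n/2}$, the profile of this function, in the variable $x$, is
\[ \Psi(x)=1+\frac{2x+x^2}{\varepsilon^2}. \]

The Bianchi--Egnell inequality~\cite{BE} on $S^{n+2}$ states that $\mD_{g_0}(f)$ is at least a dimensional constant times the squared $\|\cdot\|$-distance from $f$ to the set of Sobolev extremals. The normalized positive extremals are parametrized by $\bH^{n+3}$, and the inner product of two of them decreases to zero as a function of their hyperbolic distance. Those fixed by the rotation of $\bH^2$ through the angle $\pi$ are exactly the $B_{p,\varepsilon}$. Our $f$ is fixed by this rotation. Replacing an extremal by the hyperbolic midpoint of it and its rotation therefore at most triples its distance to $f$. Thus there are $\lambda$ and $B=B_{p,\varepsilon}$ with
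\begin{equation}
\label{eqn:BE}
f=\lambda B+\varphi,\qquad \eta:=\|\varphi\|,\qquad c\eta^2\leq\mD_{g_0}(f)\leq C\delta.
\end{equation}
The last inequality holds because the energies and norms for $g$ and $g_0$ agree up to factors $1+O(\delta)$. As $f>0$, we have $\lambda=1+O(\delta+\eta)$.

We next improve the coordinates. Call the bubble just found $B_1=B_{p_1,\varepsilon_1}$. Cutting off a quadratic polynomial map in normal coordinates gives a diffeomorphism $\Phi$ of $S^n$ which fixes $p_1$, is $C\delta$-close to the identity in $C^3$, and is such that $\Phi^*g-g_0$ and its first derivatives vanish at $p_1$. Replace $(g,u)$ by $(\Phi^*g,u\circ\Phi)$. This does not affect the assertions, and it multiplies $\delta$ by at most a constant. Now choose $B=B_{p,\varepsilon}$ as in~\eqref{eqn:BE} for the new data. Since $|B_1\circ\Phi-B_1|\leq C\delta B_1$ pointwise, $\|B-B_1\|_{2^*}\leq C\delta^{1/2}$. Hence the hyperbolic distance between $B$ and $B_1$ is bounded. Its hyperbolic cosine is
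\[ \frac{1-\sqrt{1-\varepsilon^2}\sqrt{1-\varepsilon_1^2}\cos d(p,p_1)}{\varepsilon\varepsilon_1}, \]
so $\varepsilon_1\leq C\varepsilon$ and $d(p,p_1)\leq C\varepsilon$. Setting $h=g-g_0$ and $\rho=\min\{1,(\varepsilon^2+x+r^2)^{1/2}\}$, we conclude that
\begin{equation}
\label{eqn:h}
|h|\leq C\delta\rho^2,\qquad|\nabla h|\leq C\delta\rho,\qquad|\nabla^2h|\leq C\delta.
\end{equation}

\emph{Step 2: The energy estimate.} The function $B$ is comparable to $\varepsilon^{n/2}(\varepsilon^2+x+r^2)^{-n/2}$. Abbreviating $\omega=\omega(\varepsilon^2)$, we have
\begin{equation}
\label{eqn:B}
\rho|\nabla B|\leq CB,\qquad \rho^2B^{2^*-2}\leq C,\qquad \int_X\rho^2B^2\leq C\omega,\qquad \int_X\rho^{-2}\varphi^2\leq C\eta^2,
\end{equation}
the last by Hardy's inequality.

Consider $s\mapsto\mD_{g_0+sh}(B)$. Its derivative at $s=0$ vanishes, because $B^{4/n}(g_0\oplus g_{\bH^2})$ is a round metric and hence is critical for the normalized total scalar curvature. (To reduce to compactly supported variations, multiply $h$ by a cutoff function of $x/L$ and let $L\to\infty$; the errors tend to zero since $B\in W^{1,2}(X)$.) By~\eqref{eqn:h} and~\eqref{eqn:B}, its second derivative on $[0,1]$ is bounded by
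\[ C\delta^2\int_X\left(\rho^4|\nabla B|^2+\rho^2B^2+\rho^4B^{2^*}\right)\leq C\delta^2\omega. \]
Thus $(\mD_g-\mD_{g_0})(\lambda B)=O(\delta^2\omega)$.

We now pass from $\lambda B$ to $f$. The quadratic form $\mE_g-\mE_{g_0}$ changes by at most
\[ C\delta\int_X\left(\rho^2|\nabla B||\nabla\varphi|+B|\varphi|\right)+C\delta\eta^2\leq C\delta(\sqrt\omega\,\eta+\eta^2). \]
For the norm term, let $J=\dvol_g/\dvol_{g_0}$, and for a function $F$ put $a(F)=\int|F|^{2^*}$ and $b(F)=\int|F|^{2^*}(J-1)$. The difference of the two squared norms is $(a+b)^{2/2^*}-a^{2/2^*}$. Its $a$-derivative is $O(|b|)$ and its $b$-derivative is $O(1)$. By~\eqref{eqn:h} and~\eqref{eqn:B},
\[ |a(f)-a(\lambda B)|\leq C\eta,\qquad|b(\lambda B)|\leq C\delta\sqrt\omega,\qquad|b(f)-b(\lambda B)|\leq C\delta(\sqrt\omega\,\eta+\eta^2). \]
So this term also changes by at most $C\delta(\sqrt\omega\,\eta+\eta^2)$. Combining these bounds with~\eqref{eqn:BE} gives, for small $\delta_0$,
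\[ 0\geq\mD_g(f)\geq c\eta^2-C\delta^2\omega. \]
By Lemma~\ref{lem:lift},
\begin{equation}
\label{eqn:eta}
\eta\leq C\delta\sqrt\omega,\qquad 1-q_1(u)\leq C\delta^2\omega.
\end{equation}

\emph{Step 3: The profile.} We extract two consequences of~\eqref{eqn:eta}. First, compare the distributions of $f^{2^*}$ and $B^{2^*}$ in the variable $x$. Lemma~\ref{lem:lift} gives, uniformly in $x\geq0$,
\begin{equation}
\label{eqn:tail}
\psi(\alpha x)^{-\frac{n+2}{2}}\frac{\psi'(\alpha x)}{\psi'(0)}=(1+x)\Psi(x)^{-\frac{n+2}{2}}+O(\delta).
\end{equation}
Second, compare the integrals of $f^2J$ and $\lambda^2B^2$ over the slices $S^n\times\{x\}$. For fixed $K$, we have $\int_{\{x\leq K\varepsilon^2\}}\rho^2B^2\leq C_K\varepsilon^4$. Hence~\eqref{eqn:one_profile}, \eqref{eqn:h} and Hardy's inequality give
\begin{equation}
\label{eqn:slice}
\frac1{\varepsilon^2}\int_0^{K\varepsilon^2}\left|\psi(\alpha x)^{-n/2}-\lambda^2\Psi(x)^{-n/2}\right|dx\leq C_K\left(\delta\varepsilon^2+\eta+\frac{\eta^2}{\varepsilon^2}\right).
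\end{equation}
By~\eqref{eqn:eta}, the right side is at most $C_K\delta$ in all dimensions, and at most $C_K\delta\varepsilon^2$ if $n\geq5$.

Note that $e=1/(4\alpha^2)$, and that $t=\ell$ corresponds to $x=2e$. The left side of~\eqref{eqn:tail} is decreasing in $x$, has integral $4e/n$, and is at least $c$ at $x=\varepsilon^2$. Thus $e\geq c\varepsilon^2$. Conversely, $\Psi\geq2$ on $[\varepsilon^2/2,\varepsilon^2]$, so~\eqref{eqn:slice} with $K=1$ yields an $x\leq\varepsilon^2$ with $\psi(\alpha x)\geq3/2$. By~\eqref{eqn:concave}, $\psi(\alpha x)\leq(1+x/(4e))^2$. Thus $e\leq C\varepsilon^2$. Together with~\eqref{eqn:eta}, this proves (1).

The upper bounds in (2) follow from~\eqref{eqn:concave}. The lower bound for $\psi'$ follows from~\eqref{eqn:tail}, since $\Psi\leq C$ on $[0,2e]$.

Finally, let $n\geq5$. On $[0,2e]$ both $\psi(\alpha x)$ and $\Psi(x)$ lie in $[1,C]$, so~\eqref{eqn:slice} gives
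\[ \fint_0^{2e}|\psi(\alpha x)-\lambda^{-4/n}\Psi(x)|\,dx\leq C\delta e. \]
The mean distance on $[0,2e]$ from $\Psi$ to any affine function is at least $ce^2/\varepsilon^2\geq ce$. This proves (3) for small $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
By Theorem~\ref{thm:case}(1), it suffices to prove that $q_m(u)>1$ for every $m$-normalized $u$. Apply Proposition~\ref{prop:average} with $m'=1$ and $k=1-m$. By~\eqref{eqn:G}, we have $q_m(u)-1\geq A(c_k\mG-\mL)$, where
\[ \mG=\int_0^\infty t^{k-1}\frac{(s-t)^2}{s+t}\psi^{-\frac n2-1}\psi'\,dt,\qquad \mL=\int_0^\infty t^{k-1}\bigl(1-q_1(u+t)\bigr)_+\psi^{-\frac n2}\psi'\,dt. \]
Since $\mG>0$, it is enough to show that $\mL\leq C\delta^2\mG$.

Let $Z=\{t\geq0\colon q_1(u+t)\leq1\}$. This set is closed, and we may assume that it is nonempty. Starting with $t_1=\min Z$, define
\[ \psi_j=\psi(t_j),\qquad \ell_j=\frac{\psi_j}{\psi'(t_j)},\qquad e_j=\frac{\psi_j}{\psi'(t_j)^2},\qquad T_j=[t_j,t_j+\ell_j], \]
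and let $t_{j+1}$ be the least element of $Z\cap[t_j+\ell_j,\infty)$, if there is one. By~\eqref{eqn:concave}, the lengths $\ell_j$ are nondecreasing. Hence the intervals $T_j$ cover $Z$, and their interiors are disjoint. Let $\mG_j$ and $\mL_j$ be the contributions of $T_j$ to $\mG$ and $\mL$, and set
\[ W_j=\psi_j^{1-\frac n2}(t_j+\ell_j)^{k-1},\qquad \sigma_j=\frac1{\psi_j}\fint_{T_j}|s-t|\,dt. \]

The profile of $u+t$ is $\psi(t+\cdot)$, so Proposition~\ref{prop:perturb} applies at each $t\in Z$. By (2), the functions $\psi$, $\psi'$ and $\psi/(\psi')^2$ are comparable on $T_j$ to their values at $t_j$. Also $\int_{T_j}t^{k-1}dt\leq k^{-1}\ell_j(t_j+\ell_j)^{k-1}$. Therefore (1) gives
\begin{equation}
\label{eqn:loss}
\mL_j\leq C\delta^2\omega(e_j)W_j,\qquad e_j\leq C.
\end{equation}
On $T_j$ we have $s+t\leq5\psi_j+|s-t|$, so Jensen's inequality gives
\begin{equation}
\label{eqn:gain}
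\mG_j\geq cW_j\frac{\sigma_j^2}{1+\sigma_j}.
\end{equation}

Suppose that $n\geq5$. Since $s-t$ is $\psi$ minus an affine function, (3) gives $\sigma_j\geq ce_j$. Hence $\mL_j\leq C\delta^2\mG_j$, and we sum over $j$.

Suppose that $n\in\{3,4\}$. By (2), there is a constant $K$ such that, if $\psi'(t_j)\notin[K^{-1},K]$, then $|(s-t)'|=|\psi'-1|\geq c\psi'(t_j)$ throughout $T_j$. For these indices $\sigma_j\geq c$, and again $\mL_j\leq C\delta^2\mG_j$. For the remaining indices, $e_j$ and $\ell_j$ are comparable to $\psi_j$. Then~\eqref{eqn:loss} gives
\[ \psi_j\leq C,\qquad \mL_j\leq C\delta^2\psi_j^k\log(2+1/\psi_j). \]
By (2), $\psi_{j+1}\geq(1+c)\psi_j$, so these indices contribute at most $C\delta^2$ in total. It remains to see that $\mG\geq c$ if such an index exists. In that case $\psi(0)\leq C$. By~\eqref{eqn:one_profile}, $t\leq C\sqrt{\psi(t)}$. Hence there is a constant $K'\geq2\psi(0)$ such that $t\leq s/2$ whenever $\psi\geq K'$, and
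\[ \mG\geq c\int_{K'}^\infty\psi^{\frac{k-1}{2}-\frac n2}\,d\psi\geq c. \qedhere \]
\end{proof}

\section{The uniqueness of critical points}
\label{sec:uniqueness}

We first prove Theorem~\ref{thm:obata}(1). Let $m>1$, so that $N>4$, and scale the metric so that $\Ric=(N-2)g$. Set
\[ a=\frac{n}{N-1},\qquad b=1-a=\frac{m-1}{N-1},\qquad\text{so that}\qquad 2-a=\frac{2\beta}{N-1}. \]
Let $u$ be a critical point of $q_m$, scaled so that $E_N(u)=nI_{N-1}(u)$. Write $\lp F\rp=\int_MFu^{1-N}\dvol$, and define
\[ \theta=\frac{\Delta u+n(u-1)}{N},\qquad u_0=\frac{\lp1\rp}{\lp u^{-1}\rp},\qquad y=u-u_0. \]
By~\eqref{eqn:q}, the Euler--Lagrange equation is
\[ 2u\Delta u=N|\nabla u|^2-(N-2)au^2-2mu+N(2-a)u_0, \]
or equivalently
\begin{equation}
\label{eqn:EL}
|\nabla u|^2=2u\theta+2u-au^2-(2-a)u_0.
\end{equation}
The normalization of $u$ reads $(N-1)\lp u^{-1}|\nabla u|^2\rp+n\lp u-1\rp=0$. Integration by parts turns this into the first statement in
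\begin{equation}
\label{eqn:constraint}
\lp\theta\rp=0,\qquad 0<u_0\leq1.
\end{equation}
The second follows from $\lp u\rp\leq\lp1\rp$ and the Cauchy--Schwarz inequality.

We use an Obata-type argument~\cite{Obata}. The divergence-free tensor below is a form of the one in~\cite[Section~9]{Case}, and the affine multiplier is suggested by the identity of Wang and Zhang~\cite[(2.30)]{WZ2} for $m=1$. When $m>1$ there are additional terms of indefinite sign. The next two lemmas deal with them.

\begin{lem}
\label{lem:identity}
Let $H$ be the tracefree Hessian of $u$. Set
\[ \sigma=\frac{N+2}{2}b,\qquad K=\frac{3m+n-4-\sigma u_0}{m},\qquad c_1=\frac{N^2-4n}{n},\qquad P=c_1u+\frac{mN}{n}K. \]
Then $\lp(u+K)|H|^2+\mI\rp=0$, where
\[ \mI=P\theta^2-\sigma uy\theta+b\beta\left(1+\frac{u_0}{u}\right)y^2. \]
\end{lem}

\begin{proof}
Let $T=H+\frac mn\theta g=\nabla^2u+(u-1-\theta)g$. Differentiating~\eqref{eqn:EL} and using the Ricci identity give, respectively,
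\[ T(\nabla u)=u(\nabla\theta+b\nabla u),\qquad \Div T=(N-1)(\nabla\theta+b\nabla u). \]
Hence $u^{1-N}T$ is divergence-free. Pairing it with $(u+K)\nabla u$ and integrating yields
\[ 0=\left\lp(u+K)\left(|H|^2+\frac mn\theta\Delta u\right)+u\nabla\theta\cdot\nabla u+bu|\nabla u|^2\right\rp. \]
We evaluate the terms using $\Delta u=N\theta-n(u-1)$, \eqref{eqn:EL} and $\lp\theta\rp=0$. First, $\frac mn\theta\Delta u=\frac{mN}{n}\theta^2-m(u-1)\theta$. Second, integration by parts gives
\begin{align*}
\lp u\nabla\theta\cdot\nabla u\rp&=\bigl\lp\theta\bigl((N-2)|\nabla u|^2-u\Delta u\bigr)\bigr\rp\\
&=\bigl\lp(N-4)u\theta^2+\bigl(au^2+(2N-4-n)u\bigr)\theta\bigr\rp.
\end{align*}
Third, integrating the divergence of $\frac12(u^2-u_0^2)u^{1-N}\nabla u$ gives
\begin{align*}
\lp u|\nabla u|^2\rp&=\left\lp\frac{u^2-u_0^2}{2}\left((N-1)\frac{|\nabla u|^2}{u}-\Delta u\right)\right\rp\\
&=\left\lp\frac{u^2-u_0^2}{2}\left((N-2)\theta+\frac{2\beta y}{u}\right)\right\rp
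=\left\lp\frac{N-2}{2}u^2\theta+\beta\left(1+\frac{u_0}{u}\right)y^2\right\rp.
\end{align*}
In the sum, the coefficient of $\theta^2$ is $P$. Since $m-a=Nb$, the coefficient of $\theta$ is, up to an additive constant,
\[ -\sigma u^2+(3m+n-4-mK)u=-\sigma uy. \qedhere \]
\end{proof}

The quadratic form $\mI$ in $(\theta,y)$ is indefinite when $u$ is large. There we use the lower bound for $\theta$ which comes from $|\nabla u|^2\geq0$.

\begin{lem}
\label{lem:positive}
We have $K>0$ and $\mI\geq0$. Moreover, $\mI>0$ wherever $y\neq0$.
\end{lem}

\begin{proof}
Since $N>4$, we have $\sigma\leq m-1$. By~\eqref{eqn:constraint}, $mK\geq2m+n-3>0$. Also $N(2m+n-3)=nc_1+m(N-3)+n$, so
\[ P\geq c_1(u+1). \]
Set $u_1=4c_1b\beta/\sigma^2$. At points where $u\leq u_1$ we have $\sigma^2u^2<4Pb\beta$, so $\mI$ is a positive definite form in $(\theta,y)$.

Consider a point where $u>u_1$. Using $c_1\geq(N-2)^2/n$ and $\beta/b\geq N-1$, we find that
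\[ u_1\geq\frac{16(N-2)^2}{(N+2)^2a}\geq\frac{16}{9a}. \]
In particular $u>1$ and $y>0$, and
\[ u^2>\frac3a\geq\frac{N+2}{n-1}\geq\frac{N^2-4n}{(n-1)(N-2)}. \]
Since
\[ \frac{ac_1}{2}=\frac{N^2-4n}{2(N-1)},\qquad \frac{ac_1}{2}-\sigma=\frac{(n-1)(N-2)}{2(N-1)}, \]
it follows that $\frac a2P(u-1)\geq\frac a2c_1(u^2-1)\geq\sigma u^2\geq\sigma uy$. On the other hand, \eqref{eqn:EL} gives $2u\theta\geq au(u-1)-(2-a)y$. Therefore
\[ \sigma uy-P\theta\leq\frac{(2-a)Py}{2u}. \]
Suppose that $\mI\leq0$ at this point. Then $\theta(\sigma uy-P\theta)>b\beta y^2>0$, which forces $0<P\theta<\sigma uy$. But then
\[ \theta(\sigma uy-P\theta)\leq\frac{\sigma(2-a)}{2}y^2=\frac{N+2}{2(N-1)}b\beta y^2\leq b\beta y^2, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obata}(1)]
Lemmas~\ref{lem:identity} and~\ref{lem:positive} give $y\equiv0$, so $u$ is constant. By Theorem~\ref{thm:existence} a minimizer exists. It is a critical point, and hence $\Lambda[g,1^m\dvol]=\mQ(1)$.
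\end{proof}

The counterexamples come from Einstein metrics which look like the round sphere to radial functions but have less volume.

\begin{prop}
\label{prop:counterexample}
Let $m\in(0,1)$. Let $(M_i^n,g_i)$ be compact manifolds such that $\Ric(g_i)=(n-1)g_i$ and $\diam M_i\to\pi$, and suppose that the ratios $\vartheta_i=\Vol(M_i)/\Vol(S^n)$ satisfy $\limsup\vartheta_i<1$. Then, for all large $i$, the space $(M_i,g_i,1^m\dvol)$ has a minimizer, and no minimizer is constant.
\end{prop}

\begin{proof}
Write $\mQ_0$ and $\mQ_i$ for the quotients of $(S^n,g_0)$ and $(M_i,g_i)$. By Corollary~\ref{cor:sphere}, $\inf\mQ_0=\Lambda_{m,n}<\mQ_0(1)$. Symmetrization does not increase $\mQ_0$. After smoothing, we therefore find a positive $w\in C^1([0,\pi])$ such that the radial function $w(r)$ satisfies
\[ \mQ_0(w(r))<\mQ_0(1),\qquad \bigl(\limsup\vartheta_i\bigr)^{2/n}\mQ_0(w(r))<\Lambda_{m,n}. \]

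Choose $p_i,p_i'\in M_i$ realizing the diameter $D_i$, and let $r_i=d(p_i,\cdot)$. Let $V(r)$ be the fraction of the volume of $S^n$ contained in a ball of radius $r$. The Bishop--Gromov inequality, applied to the disjoint balls $B(p_i,r)$ and $B(p_i',D_i-r)$, gives
\[ V(r)\leq\frac{\Vol B(p_i,r)}{\Vol(M_i)}\leq1-V(D_i-r)\longrightarrow V(r) \]
for $0<r<\pi$. So the distribution of $r_i$ under the normalized volume converges weakly to that of $r$ on $S^n$. Since $|\nabla r_i|=1$ almost everywhere and the scalar curvatures agree,
\[ \vartheta_i^{-2/n}\mQ_i(w(r_i))\to\mQ_0(w(r)),\qquad \vartheta_i^{-2/n}\mQ_i(1)=\mQ_0(1). \]
The Lipschitz function $w(r_i)$ is an admissible test function by density. Thus, for large $i$, the constant $\Lambda[g_i,1^m\dvol]$ is less than both $\Lambda_{m,n}$ and $\mQ_i(1)$. The result follows from Theorem~\ref{thm:case}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obata}(2)]
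Let $5\leq n\leq9$. B\"ohm~\cite[Section~3]{Bohm} constructed metrics $g_i$ on $S^n$ with $\Ric(g_i)=(n-1)g_i$ which converge, in the Gromov--Hausdorff sense, to the spherical suspension of an Einstein product $S^j\times S^l$, where $j,l\geq2$ and $j+l=n-1$. The limit has diameter $\pi$ and is not the round sphere. By a theorem of Colding~\cite{Colding}, manifolds with $\Ric\geq n-1$ whose volumes tend to $\Vol(S^n)$ converge to the round sphere. Hence $\limsup\vartheta_i<1$, and Proposition~\ref{prop:counterexample} applies.
\end{proof}

\end{document}
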